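\documentstyle[preprint,aps]{revtex}
\tighten

\begin{document}

\draft

\title{Existence, Width and Spacing of Sparse Fingers in Combustion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A thin solid that smolders against a weak wind burns in separate fingers. We derive this state from the balance equations for heat, oxygen and fuel. The burning rate of a finger has a ceiling set by oxygen transport and, in weak winds, a floor set by heat loss. The floor excludes the phenomenological $Pe^{-1/2}$ spacing law as the P\'eclet number $Pe$ tends to zero. For step kinetics and strong heat release we prove that periodic arrays of fingers exist at winds too weak to sustain a flat front. Their width, spacing and speed are related in closed form. At a given width the spacing grows as $Pe^{-1}$ and then diverges at a finite wind. The limiting tip becomes unstable to splitting at a width that is independent of $Pe$.
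\end{abstract}

\mediumtext

A fire that is too starved to advance as a front can survive as a few glowing spots. This matters wherever buoyancy is suppressed, as in narrow gaps and in spacecraft \cite{OLSON}, because extinction limits computed for flat fronts are then unsafe. The survival of a spot depends on the heat it loses, the oxygen it collects and the fresh fuel it reaches by moving.

Zik, Olami and Moses \cite{ZOM} observed this state in paper burning against an oxygen wind $V$ in a gap $h$. The spots leave fingers of width $w$, separated by a distance $d$, and advance at a speed $u$. Their model combines mass conservation, $uw/(w+d)=AV$, with the estimate $u=D/(w+d)$. Here $A$ is a stoichiometric constant and $D$ is the oxygen diffusivity. The result,
\begin{equation}
w+d=\sqrt{\frac{wD}{AV}},\qquad u=\sqrt{\frac{AVD}{w}},
\label{old}
\end{equation}
fits their measurements and makes $w+d$ proportional to $Pe^{-1/2}$, where $Pe=Vh/D$. The width is taken from experiment. It was later traced to heat loss \cite{ZOM,ZM}.

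Reaction-diffusion models have since reproduced the patterns numerically and explained the instability of the flat front \cite{KS,IM,IJ,UKK}. The rigorous results known to us concern well-posedness, long-time decay and planar waves \cite{IM}. The closest nonlinear theory treats a single drifting flamelet in a gas by a one dimensional truncation \cite{YANEZ}. Its authors leave open both smoldering and the competition between flamelets. Dividing a spot into a radial core and a logarithmic outer field, with drift along the outer gradient and splitting of the core, is a familiar method of formal asymptotics for Gray-Scott type systems \cite{WARD}. Step nonlinearities are a standard way to obtain explicit spots \cite{OMK} and flames \cite{BGKS}. We borrow both ideas.

In this paper we replace Eq.~(\ref{old}) by consequences of the balance equations. We first bound the burning rate of any periodic pattern from both sides. We then construct two dimensional arrays of fingers and obtain their spacing and speed as functions of the width, with controlled errors. We know of no earlier existence proof for fingers in a model of this type. Finally we find a width at which the tip becomes unstable to splitting. The ceiling holds at every $Pe$, while the construction is for sparse fingers at small $Pe$.

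The sheet lies in the plane $z=(x,y)=r(\cos\theta,\sin\theta)$ and the wind blows toward negative $y$. The temperature above ambient $T$, the oxygen concentration $c$ and the unburned fraction of fuel $Y$, averaged across the gap, obey
\begin{eqnarray}
&&(C_s+C_g)\partial_tT-C_gV\partial_yT=\chi(\nabla^2T-T/\ell^2)+QR,\nonumber\\
&&\partial_tc-V\partial_yc=D\nabla^2c-R,\qquad \rho\,\partial_tY=-R .
\end{eqnarray}
Here $C_s$ and $C_g$ are the heat capacities of solid and gas, $\chi$ is the conductivity, $\ell$ is the heat loss length and $Q$ is the heat released per unit of oxygen. The fuel in a unit volume requires an amount $\rho$ of oxygen, so $A=c_\infty/\rho$, where $c_\infty$ is the incoming concentration. The rate is $R=kc$ where $T$ exceeds an ignition temperature $T_i$ and $Y>0$. Elsewhere $R=0$.

We seek patterns of period $\Lambda$ in $x$ that move upwind at a speed $u>0$. With one finger per period, $\Lambda=w+d$. We measure length in units of $\ell$, $T$ in units of $T_i$ and $c$ in units of $\chi T_i/QD$, except in formulas that contain $D$ or $h$. In the moving frame
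\begin{eqnarray}
&&-\nabla^2T-b\,\partial_yT+T=R,\qquad \nabla^2c+U\partial_yc=R,\qquad s\,\partial_yY=\mu R,\nonumber\\
&&R=\gamma^2c\ \hbox{ where }T>1\hbox{ and }Y>0,\qquad R=0\ \hbox{ elsewhere},
\label{model}
\end{eqnarray}
with $(T,c,Y)\to(0,B,1)$ upstream. The parameters are
\begin{equation}
U=\frac{(V+u)\ell}{D},\quad s=\frac{C_su\ell}{\chi},\quad
B=\frac{QDc_\infty}{\chi T_i},\quad \mu=\frac{C_sT_i}{Q\rho},\quad
\gamma^2=\frac{k\ell^2}{D},
\end{equation}
and $b=s+\phi U$ with $\phi=C_gD/\chi$. The control parameter $U$ is the P\'eclet number of the wind seen by the tip, and $s$ is the unknown speed. The laboratory wind is opposed ($V>0$) when $C_sD/\chi>s/U$. This ratio does not otherwise enter Eq.~(\ref{model}).

Bounded solutions satisfy $T=G_T*R$ and $c=B-G_c*R$. The convolution is over one period, and
\begin{equation}
G_T=\frac{e^{-by/2}}{2\pi}\sum_{n}K_0\!\left(\sqrt{1+b^2/4}\;r_n\right),\qquad
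G_c=\frac{e^{-Uy/2}}{2\pi}\sum_{n}K_0(Ur_n/2).
\label{green}
\end{equation}
Here $r_n$ is the distance to the point $(n\Lambda,0)$, and $I_n$, $K_n$ denote modified Bessel functions. Let $q=\int R$ be the consumption per period and $w_b=\int[1-Y(x,-\infty)]dx$ the burned width. Integrating Eq.~(\ref{model}) gives the exact form of mass conservation,
\begin{equation}
q=sw_b/\mu=U\Lambda\,(B-c_{\rm out})\le U\Lambda B,
\label{mass}
\end{equation}
where $c_{\rm out}\ge0$ is the concentration far downstream.

Two bounds on $q$ follow. They hold for any kinetics with $0\le R\le\gamma^2c$ and $R=0$ where $T\le1$.

The first is a {\it heat floor}. Let $UB<2$, and define $r_*$ by $\gamma^2B[1-r_*K_1(r_*)]=1-UB/2$. Then every burning pattern obeys
\begin{equation}
q>q_*=\pi\gamma^2Br_*^2,\qquad \Lambda>\frac{q_*}{UB}.
\label{floor}
\end{equation}
If there is no root $r_*$, nothing burns.

To prove this, take a point where $T>1$ and divide the plane into strips of width $\Lambda$, one of them centered on that point. The $n=0$ term of $G_T$ equals $\int_0^\infty e^{-t}g_t(x,y+bt)dt$, where $g_t$ is the heat kernel. In the central strip $R\le\gamma^2B$ has total mass $q$. Its integral against a Gaussian is largest when it fills a concentric disk of radius $r_0$, with $\pi r_0^2\gamma^2B=q$. This strip therefore contributes at most $\gamma^2B\int_0^{r_0}K_0(r)r\,dr=\gamma^2B[1-r_0K_1(r_0)]$ to $T$. The same representation bounds the kernel by $K_0(|x|)/2\pi$. Since $K_0$ is convex, the other strips contribute at most
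\[
\frac q\pi\sum_{n\ge1}K_0\big((n-{\textstyle\frac12})\Lambda\big)\le\frac q{\pi\Lambda}\int_0^\infty K_0=\frac q{2\Lambda}\le\frac{UB}2 .
\]
Hence $r_0>r_*$, which is Eq.~(\ref{floor}).

A flat front has every period, so {\it no flat front exists for $UB<2$}. Moreover $q_*$ stays away from zero as $U\to0$, so the spacing must grow at least as $1/U$. Eq.~(\ref{old}) gives instead $q\propto uw\propto V^{1/2}\to0$. It must fail at small enough $Pe$.

The second bound is an {\it oxygen ceiling}. If the reaction in each period is confined to a disk of diameter $w$, then for every $U$
\begin{equation}
q\le B\,{\rm Nu}(Uw/4),\qquad {\rm Nu}(\xi)=2\pi\sum_{n=-\infty}^{\infty}(-1)^n\frac{I_n(\xi)}{K_n(\xi)}.
\label{ceil}
\end{equation}
To see this, put $\xi=Uw/4$ and let $\psi=1$ on the disk. Outside it, take the classical solution of the adjoint equation $\nabla^2\psi=U\partial_y\psi$,
\[
\psi=e^{Uy/2}\sum_n(-1)^n\frac{I_n(\xi)}{K_n(\xi)}K_n(Ur/2)\,e^{in(\theta-\pi/2)} .
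\]
The rim flux $j=-\partial_r\psi$ is nonnegative by the maximum principle. The Wronskian of $I_n$ and $K_n$ gives $\oint j={\rm Nu}(\xi)$. Let $G^0$ be the $n=0$ term of $G_c$. By Green's identity, $q=\int\psi R=\oint j\,(G^0*R)$. Since $G^0*R\le B-c\le B$, Eq.~(\ref{ceil}) follows.

We now turn to the fingers themselves. A sparse tip is nearly circular, because heat and oxygen diffuse across it faster than it moves. Define the {\it core} of radius $a$ as the radial solution with no wind and unlimited fuel. With $J_n=\int_0^aI_n(r)I_n(\gamma r)r\,dr$, it is
\begin{equation}
\bar R=\gamma^2\bar c=\frac{I_0(\gamma r)}{K_0(a)J_0}\quad(r<a),\qquad
\bar q=\int\bar R=\frac{2\pi aI_1(\gamma a)}{\gamma K_0(a)J_0}.
\label{core}
\end{equation}
Outside, $\bar R=0$ and $\bar c=\bar c(a)+(\bar q/2\pi)\ln(r/a)$. We write $K=K_0(r)/2\pi$ and $L=-(\ln r)/2\pi$. The temperature $\bar T=K*\bar R$ equals $K_0(r)/K_0(a)$ for $r\ge a$. Its slope at the rim is $-\tau$, with $\tau=K_1(a)/K_0(a)$.

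Wider cores consume more, that is, $\bar q'(a)>0$. Indeed, $\bar q=2\pi S(a)/K_0(a)J_0$ with $S(r)=\int_0^rI_0(\gamma t)t\,dt$. The ratio $S'/S=\gamma I_0(\gamma r)/I_1(\gamma r)$ is decreasing, so
\[
\frac d{da}\ln\frac{J_0}{S(a)}=\frac{S'(a)}{S(a)J_0}\int_0^aI_1S\,dr\le\frac{\int_0^aI_1S'dr}{\int_0^aI_0S'dr}<1<\tau .
\]

Next add a line source $\cos m\theta$ on the rim, with $m\ge1$. Matching to $r^{-m}$ outside shows that it lowers the oxygen inside by $I_m(\gamma r)\cos m\theta/\gamma I_{m-1}(\gamma a)$. The source and this depletion together raise the rim temperature by $N_m\cos m\theta$, where
\begin{equation}
N_m=K_m(a)\left[aI_m(a)-\frac{\gamma J_m}{I_{m-1}(\gamma a)}\right]=\frac{K_m(a)J_{m-1}}{I_{m-1}(\gamma a)} .
\label{N}
\end{equation}
The second form follows by integrating the derivative of $rI_m(r)I_{m-1}(\gamma r)$. A displacement $\zeta$ of the rim is a line source $\gamma^2\bar c(a)\zeta$. In mode $m$ it therefore moves the isotherm $T=1$ by $M_m\zeta$, where
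\begin{equation}
M_m=\gamma^2\bar c(a)N_m/\tau=N_m/N_1 .
\label{M}
\end{equation}

We call $a$ {\it admissible} if $\bar T>1$ for $r<a$ and $M_m\ne1$ for all $m\ge2$. The first condition holds if $K_0(a)J_0<1$, because then $(1-\nabla^2)(\bar T-1)=\bar R-1>0$ in the disk. This covers an interval starting at $a=0$: the product $K_0J_0$ increases from zero, since $J_0\le aI_1(a)I_0(\gamma a)$ and $I_1K_1<I_0K_0$. The second condition removes only isolated radii. Each $M_m$ is analytic in $a$ and tends to $1/m$ as $a\to0$, while $N_m<aI_mK_m<a/2m$ disposes of large $m$.

Two mechanisms can move the core. It must advance at least fast enough to replace the fuel it burns. It also drifts up the oxygen gradient, against the drag of the cold solid. The corresponding speeds are
\begin{equation}
s_f=\mu\bar F_{\max},\qquad
s_d=\frac{2\gamma K_1(a)J_1}{\Phi\,I_0(\gamma a)}\,\bar q\,U\Gamma .
\label{speeds}
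\end{equation}
Here $\bar F_{\max}$ is the maximum of $\bar F(x)=\int\bar R\,dy$, and
\begin{eqnarray}
\Phi&=&\int_0^a\big[aK_0(a)I_0(r)-K_1(a)\,rI_1(r)\big]\bar R\,r\,dr,\\
\Gamma&=&\frac1{2\pi}\Big(\ln\frac4U-\gamma_E\Big)+\frac1\pi\sum_{n\ge1}K_0(nU\Lambda/2),
\label{Gamma}
\end{eqnarray}
with $\gamma_E$ Euler's constant. The drag $\Phi$ is positive because $rI_1/I_0$ increases and $I_1K_1<I_0K_0$. Our main result is the following.

{\it Fix $\gamma>0$, $\phi\ge0$ and an admissible radius $a$. For every $\eta>0$ there is an $\epsilon_0>0$ with this property. Let $\mu$, $U$ and $1/\Lambda$ lie in $(0,\epsilon_0)$, let $\epsilon=\mu+U\Gamma$, and suppose that
\begin{equation}
B=\bar c(a)+\bar q\,\Big(\Gamma-\frac{\ln a}{2\pi}\Big).
\label{law}
\end{equation}
Then Eq.~(\ref{model}) has a solution with one finger per period, for which
\begin{equation}
w=2a+O(\epsilon|\ln\epsilon|),\qquad q=\bar q+O(\epsilon|\ln\epsilon|),\qquad
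\left|\frac s{\max(s_f,s_d)}-1\right|\le\eta .
\label{main}
\end{equation}
The boundary of its hot region $\{T>1\}$ is a $C^1$ curve within $O(\epsilon|\ln\epsilon|)$ of the circle $r=a$.}

The proof is a fixed point argument around the core. Below, $C$ and the $O$ terms depend only on $a$, $\gamma$ and $\phi$. We take $\eta$ small first and $\epsilon_0$ small afterwards, and $o(\epsilon)$ refers to the second limit. Put $s_0=\max(s_f,s_d)$, which lies between $\epsilon/C$ and $C\epsilon$. We confine $s$ to the interval between $s_\pm=(1\pm\eta)s_0$.

We begin with the kernels. The inequalities $\int_\xi^\infty K_0\le\xi\sum_{n\ge1}K_0(n\xi)\le\pi/2$ show that $\Gamma\to\infty$, $\epsilon\to0$ and $1/\Lambda=O(U\Gamma)$. In particular $U=o(\epsilon)$. Uniformly for $r\le2a+2$,
\begin{equation}
G_c=\Gamma+L-{\textstyle\frac12}U\Gamma y+o(\epsilon),\qquad
G_T=K-{\textstyle\frac12}s\,yK+o(\epsilon).
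\label{kern}
\end{equation}
In $G_c$ the sum over $n\neq0$ is even in $z$ and has second derivatives $O(\Lambda^{-2})$, because $\xi^2K_2(\xi)$ is bounded. Expanding the $n=0$ term and the exponential leaves an error $O(U+U^2\Gamma+\Lambda^{-2})$. In $G_T$ the error is $O(U+b^2+e^{-\Lambda/2})$. Differentiation also gives $|\nabla(G_T-K)|\le C\epsilon(1+|\ln r|)$.

The unknown is $X=(v,\zeta,\beta)$, with the supremum norm. Here $v$ is a continuous function on the disk $r\le a+1$, $\zeta(\theta)$ is continuous with no $\sin\theta$ component, and $\beta$ is a number. Both functions are even in $x$. We require $\|X\|\le\kappa\eta$, with a constant $\kappa$ chosen below. Let $P=\gamma^2(\bar c+v)$ in $\Omega=\{r<a+\zeta\}$ and $P=0$ elsewhere. Define the trial rate by
\begin{equation}
R=P\ \hbox{ where }\ \mu\int_y^\infty P\,dy'<s,\qquad R=0\ \hbox{ elsewhere}.
\label{trial}
\end{equation}
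The difference $E=P-R\ge0$ is the reaction lost where fuel has run out. Let $|E|=\int E$ and $p=\sup_z\int(1+|\ln|z-z'||)E(z')dz'$, with $z$ in the disk. Since $E$ is bounded, $|E|\le p\le C|E|(1+|\ln|E||)$.

On the line through $x$, the mass of $E$ is $(F-s/\mu)_+$, where $F=\int P\,dy$. The function $\bar F$ is analytic in $|x|<a$ and vanishes at the ends, so its maximum occurs at finitely many interior points. Near $x=\pm a$ we have $F<\bar F_{\max}/2$. Elsewhere $|F-\bar F|\le C\|X\|\le\eta\bar F_{\max}/2$, which fixes $\kappa$. Three facts follow.

(i) At $s=s_+$, $E=0$.

(ii) If $s=s_-$ and $s_0=s_f$, then $|E|\ge\int[\bar F-(1-\eta/2)\bar F_{\max}]_+dx$. This positive bound is independent of $\epsilon$.

(iii) For every allowed $s$, the mass of $E$ on each line is $O(\eta)$. It vanishes unless $\bar F(x)\ge(1-3\eta/2)\bar F_{\max}$, which defines a set of $x$ whose length tends to zero with $\eta$. Hence $p=o(\eta)$ as $\eta\to0$. Since $P\ge1/C$ in $\Omega$, the support of $E$ lies within $O(\eta)$ of the rear rim, where $\sin\theta\le-1/C$.

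Set $\omega=\|X\|+p+\epsilon$. The linear part of $P-\bar R$ is
\begin{equation}
\varrho=\gamma^2v\,{\bf 1}_{r<a}+\gamma^2\bar c(a)\,\zeta(\theta)\,\delta(r-a).
\end{equation}
The remainder $P-\bar R-\varrho$ has two parts. One is a density $O(\omega)$ in a layer of thickness $O(\omega)$. The other comes from moving a line density $O(\omega)$ radially through a distance $O(\omega)$. A logarithmic kernel is integrable along the rim, and such a move changes its integral by $O(\omega|\ln\omega|)$. The remainder therefore has net mass $O(\omega^2)$, and its convolutions with $K$ and $L$ are $O(\omega^2|\ln\omega|)$.

It follows that $T=G_T*R$ differs from $\bar T$ by $O(\omega)$ on the disk. The gradients differ by $O(\omega^{1/4})$, by H\"older's inequality with $\|R-\bar R\|_{L^4}=O(\omega^{1/4})$. Near the rim the isotherm $T=1$ is thus a graph $r=a+\tilde\zeta(\theta)$, bounded in $C^1$, with
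\begin{equation}
\tau\tilde\zeta=(T-\bar T)|_{r=a}+O(\omega^{5/4}).
\end{equation}

Consider now the linear system
\begin{equation}
v-\beta+L*\varrho=f_1,\qquad
\tau\zeta-K*\varrho|_{r=a}+\lambda\sin\theta=f_2,\qquad
\int\varrho=f_3
\label{lin}
\end{equation}
for $X$ and a number $\lambda$. It is a compact perturbation of an isomorphism, so it has a bounded inverse if its kernel is trivial. The Fourier modes of the kernel decouple. For $m\ge2$, Eq.~(\ref{M}) gives $(1-M_m)\zeta_m=0$, and so $\zeta_m=0$ and $v_m=0$. For $m=1$ there is no rim source, so $v_1=0$ and $\lambda=0$. For $m=0$ the first equation makes $v$ proportional to $I_0(\gamma r)$ in $r<a$, and the second fixes its amplitude. Thus $\varrho=\zeta\,\partial_a\bar R$, and the third equation reads $\zeta\bar q'(a)=0$. Hence $\zeta$, $v$ and $\beta$ vanish.

We take the right hand sides to be
\begin{eqnarray}
f_1&=&L*(\varrho+\bar R-R)-(G_c-\Gamma-L)*R=L*E+{\textstyle\frac12}\bar qU\Gamma y+\dots,\nonumber\\
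f_2&=&\tau\tilde\zeta-K*\varrho|_{r=a}=-K*E|_{r=a}-{\textstyle\frac12}s\Phi\sin\theta+\dots,\label{f}\\
f_3&=&\int(\varrho+\bar R-R)-\beta/\Gamma=|E|-\beta/\Gamma+\dots .\nonumber
\end{eqnarray}
The dots stand for $O(\omega^{5/4})+o(\epsilon)$. We used Eq.~(\ref{kern}) and the identity $(yK)*\bar R=y\bar T-K*(y\bar R)=\Phi\sin\theta$ on the rim.

Suppose Eq.~(\ref{lin}) holds with these $f_i$ and with $\lambda=0$. The third equation says $\beta=\Gamma(\bar q-q)$. Since $\bar c+L*\bar R=\bar c(a)-(\bar q/2\pi)\ln a$, the first then says $\bar c+v=B-G_c*R$, by Eq.~(\ref{law}). The second says $\zeta=\tilde\zeta$. These are the conditions for a solution, so we must find $X$ and $s$ that satisfy them.

The number $\lambda$ is the net upwind push on the tip, and only the mode $m=1$ contributes to it. A term $f_1=gy$ produces $v=2gI_1(\gamma r)\sin\theta/\gamma I_0(\gamma a)$ inside the rim. It contributes $2g\gamma K_1(a)J_1/I_0(\gamma a)$ to $\lambda$. A unit point source at $(r,\theta)$ contributes $W(r)\sin\theta$, where $W$ is continuous and $\pi aW(a)=N_1>0$ by Eq.~(\ref{N}). Therefore
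\begin{equation}
\lambda={\textstyle\frac12}\Phi\,(s_d-s)-\int W(r)\sin\theta\;E+O(\omega^{5/4})+o(\epsilon).
\label{push}
\end{equation}
By (iii), the second term lies between $|E|/C$ and $C|E|$. Running out of fuel at the rear pushes the tip forward.

Given $(X,s)$, compute the $f_i$ from Eq.~(\ref{f}) and let $(X',\lambda)$ solve Eq.~(\ref{lin}). Let $s'$ be the point of $[s_-,s_+]$ nearest to $s+\lambda$. We have
\begin{equation}
\|X'\|\le C\big(p+\epsilon+\omega^{5/4}+\|X\|/\Gamma\big),
\label{apriori}
\end{equation}
which is less than $\kappa\eta$ by (iii). The map $(X,s)\mapsto(X',s')$ is continuous, because the truncation in Eq.~(\ref{trial}) is continuous in $L^1$ and $R$ is bounded. It is compact, because the functions $f_1$ and $f_2$ form equicontinuous families. Schauder's theorem gives a fixed point.

At the fixed point Eq.~(\ref{apriori}) yields $\omega\le C(p+\epsilon)$. For small $\eta$, $p^{5/4}$ is an arbitrarily small fraction of $|E|$. The term $O(\omega^{5/4})$ in Eq.~(\ref{push}) is therefore absorbed by the second and last terms. If $s=s_+$, then (i) gives $\lambda\le-\Phi\eta s_0/2+o(\epsilon)<0$. If $s=s_-$ and $s_0=s_d$, then $\lambda\ge\Phi\eta s_0/2+o(\epsilon)>0$. If $s=s_-$ and $s_0=s_f$, then $\lambda>0$ by (ii). In each case $s'\ne s$. The fixed point thus has $s_-<s<s_+$, and so $\lambda=0$. Eq.~(\ref{push}) now gives $|E|=O(\epsilon)$, whence $\omega=O(\epsilon|\ln\epsilon|)$.

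It remains to check the inequalities in Eq.~(\ref{model}). In the disk $r\le a+1$ we have $T>1$ exactly on $\Omega$, because $T$ is $C^1$ close to $\bar T$ and $a$ is admissible. Outside the disk $T<1$ by the maximum principle. Likewise $c=B-G_c*R$ equals $\bar c+v>0$ on $\Omega$ and is therefore positive everywhere. The fuel $Y=1-(\mu/s)\int_y^\infty R\,dy'$ is nonnegative, and by Eq.~(\ref{trial}) $R=\gamma^2c$ exactly where $T>1$ and $Y>0$. The charred track is the projection of $\Omega$ on the $x$ axis. This proves Eq.~(\ref{main}).

Eq.~(\ref{law}) is the spacing law. As $\Lambda$ grows, $\Gamma$ decreases from infinity to the first term of Eq.~(\ref{Gamma}). For each width there is therefore exactly one $\Lambda$ whenever
\begin{equation}
U>U_e=\frac4a\exp\Big[-\gamma_E-\frac{2\pi(B-\bar c(a))}{\bar q}\Big],
\end{equation}
and $\Lambda\to\infty$ as $U$ decreases to $U_e$. For large $B$ and small $\mu$ the result applies throughout $U_e<U\ll1/B$, since then $1/\Lambda=O(UB)$. This range is exponentially wide, and by Eq.~(\ref{floor}) it contains no flat front.

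For small $U\Lambda$ the lattice sum is $\Gamma=1/U\Lambda+(2\pi)^{-1}\ln(\Lambda/2\pi)+O(U^2\Lambda^2)$ \cite{GR}. When $B\gg\ln\Lambda$ nearly all the oxygen is consumed, and Eq.~(\ref{law}) reduces to
\begin{equation}
w+d\simeq\frac{\bar q(w/2\ell)}{B}\,\frac D{V+u}.
\label{new}
\end{equation}
For $u\ll V$ this is a $Pe^{-1}$ law, so the exponent in Eq.~(\ref{floor}) is sharp. In the same limit $U\Gamma\simeq1/\Lambda$, and the drift speed $s_d$ is proportional to $1/(w+d)$. This is the form postulated in Ref.~\cite{ZOM}. Its coefficient is now explicit and involves $\chi/C_s$ in place of $D$. It gives the speed only when $s_d>s_f$, and the fingers then leave some fuel unburned. Otherwise the fuel supply sets the speed.

The steady equations allow a range of widths, and splitting limits that range. Perturb the core, with its fuel frozen, in proportion to $e^{\nu t}\cos m\theta$. This adds terms proportional to $\nu$ to the heat and oxygen operators, and replaces $M_m$ by a continuous function $M_m(\nu)$. The function tends to zero as $\nu\to\infty$, because the thermal response does so while the oxygen depletion stays below its value at $\nu=0$. If $M_m>1$, then $M_m(\nu)=1$ for some $\nu>0$, and {\it the core is unstable}. The mode $m=2$ deforms it toward two lobes. Its multiplier depends only on $w/\ell$ and $\gamma$, and not on the wind or the spacing. This accounts for the decoupling of the two length scales. For $\gamma=1$,
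\begin{equation}
M_2=\frac{K_2I_0\,(I_1^2-I_0I_2)}{K_1I_1\,(I_0^2-I_1^2)},
\end{equation}
with all functions evaluated at $a$. Tabulated values give $M_2=0.94$, $0.991$, $1.007$ and $1.08$ at $a=2$, $2.3$, $2.4$ and $3$. The threshold is crossed at $a\approx2.36$, where $w\approx4.7\ell$ and $\bar q\approx42$. At $a=2.4$, $K_0J_0=0.81$, so all but isolated radii up to the threshold are admissible.

Two comparisons with Ref.~\cite{ZOM} are possible. The first is only an estimate. For a sheet midway between cold plates, the lowest transverse modes give $\ell=h/\pi$ (as in Ref.~\cite{YANEZ}) and a transport limited rate $k=\pi^2D/h^2$. Then $\gamma=1$ for every gap, and the splitting width is $w\approx1.5h$. The measured width is linear in $h$ with slope $1.78\pm0.4$, in a cell whose geometry is less symmetric.

The second comparison uses the ceiling. For fingers that burn through, Eqs.~(\ref{mass}) and (\ref{ceil}) give
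\begin{equation}
u\le\frac{AD}w\,{\rm Nu}\Big(\frac{(V+u)w}{4D}\Big).
\label{ubound}
\end{equation}
We use the reported values $A=0.051$, $D=0.25$~cm$^2$/s and $w\approx0.5$~cm. For the two fingering runs, at $V=0.1$ and $1.3$~cm/s, the right hand side is $0.056$ and $0.17$~cm/s. The measured speeds are $0.035$ and $0.14\pm0.01$~cm/s, so the tips burn close to the ceiling. Between these runs the ceiling rises with an effective exponent $0.43$, which suggests why a square root fits the data. The two descriptions can be told apart by diluting the oxygen, since Eq.~(\ref{old}) scales as $A^{1/2}$ and the ceiling as $A$.

In conclusion, fingers are solutions of the equations for heat, oxygen and fuel, and they persist far below the extinction limit of the flat front. Heat loss and kinetics determine how much a tip of given width consumes, and the width at which it becomes unstable to splitting. The oxygen supply then determines the spacing through Eq.~(\ref{law}). The $Pe^{-1/2}$ law can hold only over an intermediate range. We have not shown that the measured flows are slow enough for Eq.~(\ref{new}) to apply. The splitting criterion concerns the limiting core. The stability of the full array, the selection of one width within the allowed range, and the construction of dense fingers remain open.

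\begin{references}

\bibitem{OLSON} S. L. Olson, H. R. Baum and T. Kashiwagi, Proc. Combust. Inst. {\bf 27}, 2525 (1998).

\bibitem{ZOM} O. Zik, Z. Olami and E. Moses, cond-mat/9707333 (1997); Phys. Rev. Lett. {\bf 81}, 3868 (1998). The data quoted here are from the preprint.

\bibitem{ZM} O. Zik and E. Moses, Phys. Rev. E {\bf 60}, 518 (1999).

\bibitem{KS} L. Kagan and G. Sivashinsky, Combust. Theory Model. {\bf 12}, 269 (2008).

\bibitem{IM} K. Ikeda and M. Mimura, Hiroshima Math. J. {\bf 38}, 349 (2008); RIMS K\^oky\^uroku {\bf 1693} (2010). See also A. Fasano, M. Mimura and M. Primicerio, Math. Methods Appl. Sci. {\bf 33}, 1211 (2010).

\bibitem{IJ} E. R. Ijioma, A. Muntean and T. Ogawa, Combust. Theory Model. {\bf 17}, 185 (2013).

\bibitem{UKK} Y. Uchida, K. Kuwana and G. Kushida, Combust. Flame {\bf 162}, 1957 (2015).

\bibitem{YANEZ} J. Yanez, L. Kagan, G. Sivashinsky and M. Kuznetsov, Combust. Flame {\bf 258}, 113059 (2023); J. Yanez, L. Kagan, M. Kuznetsov and G. Sivashinsky, Fire {\bf 8}, 345 (2025), arXiv:2403.07734.

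\bibitem{WARD} C. B. Muratov and V. V. Osipov, patt-sol/9804001; T. Kolokolnikov, M. J. Ward and J. Wei, J. Nonlinear Sci. {\bf 19}, 1 (2009); W. Chen and M. J. Ward, arXiv:1009.2805. Smoldering spots are viewed as Gray-Scott spots by H. Izuhara and M. Mimura, RIMS K\^oky\^uroku {\bf 1680} (2010).

\bibitem{OMK} T. Ohta, M. Mimura and R. Kobayashi, Physica D {\bf 34}, 115 (1989).

\bibitem{BGKS} I. Brailovsky, P. V. Gordon, L. Kagan and G. Sivashinsky, Combust. Flame {\bf 162}, 2077 (2015).

\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and Products} (Academic Press), formula 8.526. It gives $\sum_{n\ge1}K_0(n\xi)=\pi/2\xi+\frac12[\gamma_E+\ln(\xi/4\pi)]+O(\xi^2)$.

\end{references}

\end{document}
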